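# Homology growth and sharpness of the $L^2$ Morse inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite complex with residually torsion-free nilpotent fundamental group, we show that the integral homology of a deep finite covering is a power of one fixed abelian group, up to a summand with few generators. Hence mod $p$ homology growth exists for virtually special groups. We also prove that the Novikov–Shubin inequalities, corrected by the torsion of these fixed groups, are asymptotically sharp for stable handle decompositions and, in indices $4,\dots,n-4$, for Morse functions and closed 1-forms.

## §0. Introduction

W. Lück [L1] proved that the normalized rational Betti numbers of a residual tower of finite coverings converge to the von Neumann Betti numbers. Convergence with coefficients in $\mathbf F_p$ is a well-known problem, cf. [L2]. It has been established for amenable groups [LLS], for towers of $p$-coverings [BLLS], and for right-angled Artin groups and Artin kernels [AOS1], [FHL].

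G. Avramidi, B. Okun and K. Schreve [AOS2] introduced the upper and lower limits of the normalized Betti numbers over the directed set of all finite coverings. For special groups they identified the lower limit with a Betti number over a division ring. For RFRS groups the corresponding inequality is in [FHL]. Whether the two limits agree was left open, apart from vanishing cases supplied by virtual fibering [K], [Fi].

In this paper we prove that they agree for virtually special groups and for RFRS groups. For the former we also describe the limit of the integral homology. Viewed geometrically, the argument gives a converse to the Morse inequalities of Novikov and Shubin [NS]. It is an asymptotic analog of the sharpness theorems of Smale [S] for simply connected manifolds and of Farber [F2] for closed 1-forms with infinite cyclic fundamental group.

The proofs use the idea of Farber [F1], which he attributes to Eliashberg and Gromov [EG]. Cutting an $m$-sheeted cyclic covering open has a cost independent of $m$, while the invariants of interest are multiplied by $m$. In [F1] this gives lower bounds for the number of critical points. We apply the cut to matrices and use it to remove critical points. The series rings of §2 go back to Eizenbud and Lichtman [EL]. A different use of cheap cyclic coverings appears in [ABFG].

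## §1. The main results

We start with terminology. Fix a prime $\ell$, and let $X$ be a finite connected CW complex. A statement holds *for all deep coverings* if there is a regular covering $X_0\to X$ of $\ell$-power degree such that it holds for every finite connected covering $X'\to X$ factoring through $X_0$. The degree of $X'\to X$ is denoted by $d$.

**1. Theorem.** *Suppose that $\pi_1(X)$ is residually torsion-free nilpotent. There are finitely generated abelian groups $\mathcal H_i$, of rank $b_i^{(2)}(\tilde X)$, such that for every $\varepsilon>0$ and all deep coverings*
$$H_i(X';\mathbf Z)\cong \mathcal H_i^{\,s}\oplus E,\qquad (1-\varepsilon)d\le s\le d,\tag{1-1}$$
*where $E$ is generated by at most $\varepsilon d$ elements.*

Formula (1-1) determines $\mathcal H_i$, which is therefore a homotopy invariant independent of $\ell$. These groups can have torsion, by [AOS1].

Special groups embed in right-angled Artin groups [HW], and these are residually torsion-free nilpotent [DK]. Applying Theorem 1 to a finite covering of $X$, together with the universal coefficient formula, gives the following.

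**2. Corollary (Existence of homology growth).** *Let $\pi_1(X)$ be virtually special or, more generally, virtually residually torsion-free nilpotent. Let $X_k\to X$ be finite connected coverings of degrees $d_k$, such that every finite covering of $X$ is dominated by $X_k$ for all large $k$. Then for every field $K$ the limit*
$$\lim_{k\to\infty} b_i(X_k;K)/d_k$$
*exists and is independent of the sequence. The convergence is uniform in $K$. The normalized minimal number of generators of $H_i(X_k;\mathbf Z)$ also converges.*

Now let $X=M$ be a closed connected smooth $n$-manifold. Let $q_i$ be the minimal number of generators of the torsion subgroup of $\mathcal H_i$, and set
$$\mu_i=b_i^{(2)}(\tilde M)+q_i+q_{i-1}.\tag{1-2}$$
For a Morse function, $c_i$ denotes the number of critical points of index $i$.

A *stable handle decomposition* of $M$ is a handle decomposition of $M\times D^N\times D^N$ relative to $M\times S^{N-1}\times D^N$. In this case $c_i$ is the number of handles of index $N+i$. This is the handle form of the functions quadratic at infinity which define the stable Morse number, cf. [EG], [D].

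**3. Theorem (Sharpness).** *Let $\pi_1(M)$ be residually torsion-free nilpotent and let $\varepsilon>0$.*

(a) *On any finite connected covering $M'$, every Morse function and every stable handle decomposition satisfies $c_i\ge\mu_i d$ for all $i$.*

(b) *Every deep covering has a stable handle decomposition with $c_i\le(\mu_i+\varepsilon)d$ for all $i$.*

(c) *Every deep covering has a Morse function with $c_i\le(\mu_i+\varepsilon)d$ for all $4\le i\le n-4$.*

Thus the inequalities $c_i\ge b_i^{(2)}$ are stably and asymptotically sharp precisely when all the groups $\mathcal H_i$ are torsion-free.

**4. Corollary (Closed 1-forms).** *Under the same assumption, every closed 1-form $\omega$ on $M$ with Morse singularities satisfies $c_i(\omega)\ge\mu_i$. On a deep covering, every real one-dimensional cohomology class contains such a form with $c_i\le(\mu_i+\varepsilon)d$ for $4\le i\le n-4$.*

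*Proof of Corollary 4.* If $\omega$ is exact, the first assertion is Theorem 3(a). Otherwise, by [F1, §2], we may assume that its class is primitive and integral. It is shown there that the $m$-sheeted cyclic covering then has a Morse function with at most $mc_i(\omega)+C$ critical points of index $i$, with $C$ independent of $m$. So $mc_i(\omega)+C\ge m\mu_i$, and we let $m\to\infty$.

For the second assertion take $\omega_0+\lambda\,df$, where $\omega_0$ represents the class, $f$ is given by Theorem 3(c), and $\lambda$ is large. ∎

For a residually finite rationally solvable (RFRS) group $G$ and a prime field $K$, let $\mathcal D_K$ be the Hughes-free division ring of $K[G]$, cf. [J]. Let $n_i$ be the number of $i$-cells of $X$, and let $r_i(K)$ be the rank of $\partial_i:C_i(\tilde X)\to C_{i-1}(\tilde X)$ over $\mathcal D_K$.

**5. Theorem (RFRS groups).** *Let $\pi_1(X)$ be RFRS, and allow $X_0$ in the definition of depth to be any finite covering. Then $b_i(X';K)/d$ tends to $\dim H_i(X;\mathcal D_K)$ over deep coverings. Theorem 3 and Corollary 4 hold with*
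$$\mu_i=n_i-\min_K r_i(K)-\min_K r_{i+1}(K).$$

We make no claim about towers which merely have trivial intersection, or about the order of the torsion of $E$. Theorem 3(c) leaves out the extreme indices, because cancelling a 2-handle against a 3-handle involves the relators of the group and not only its relation module.

Theorem 1 is proved in §2, Theorem 3 in §3, and Theorem 5 in §4.

## §2. Proof of Theorem 1

Put $G=\pi_1(X)$. For $G=1$ the algebraic statements below reduce to the Smith normal form, so we assume $G\neq1$.

**2.1. Notation.** A subgroup is *open* if it contains a normal subgroup of $\ell$-power index. Open subgroups of open subgroups are open. "For deep $H$" means for all finite index subgroups $H$ of some open subgroup. We write $d=[G:H]$.

Let $R$ be a commutative ring. Matrices over $R[G]$ act on the right on row vectors. Choosing coset representatives, we regard $A$ as a matrix $A_H$ over $R[H]$, with $d$ times as many rows and columns. Then $(AB)_H=A_HB_H$. The image of $A_H$ under the augmentation is denoted by $\bar A_H$. The boundary matrices of the covering $X_H$ are the matrices $\overline{(\partial_i)}_H$.

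We write $A\preceq B$ if $A=UBV$ for some matrices $U,V$ over the ring under discussion. A submatrix of $B$ is $\preceq B$. The relation is transitive and passes to subgroups of finite index.

**2.2. One cut.** Let $\varphi:G\to\mathbf Z$ be an epimorphism and let $\varphi(t)=1$. We call $\varphi(g)$ the *degree* of $g$. Suppose $R[G]$ lies in a ring $S((t))$ of skew Laurent series, where $S\supset R[\ker\varphi]$. For a matrix $A$ over $S((t))$, define blocks $A_{\alpha\beta}$ over $S$ by
$$t^\alpha A=\sum_\beta A_{\alpha\beta}\,t^\beta,\qquad \alpha,\beta\in\mathbf Z.$$
Only the terms of degree $\beta-\alpha$ contribute to $A_{\alpha\beta}$, and $(AB)_{\alpha\beta}=\sum_\gamma A_{\alpha\gamma}B_{\gamma\beta}$. For a finite interval $I$ of integers put $A[I]=(A_{\alpha\beta})_{\alpha,\beta\in I}$.

Let $L=\varphi^{-1}(m\mathbf Z)$, with coset representatives $1,t,\dots,t^{m-1}$. If $A$ is a matrix over $R[G]$, the $(\alpha,\beta)$ block of $A_L$ is $\sum_k A_{\alpha,\beta+km}t^{km}$. Hence, if all degrees in $A$ lie in $[-C,C]$,
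$$(A_L)_{\alpha\beta}=A_{\alpha\beta}\qquad\text{for }|\alpha-\beta|<m-C.\tag{2-1}$$

**2.3. Lemma.** *Let $A,B$ be matrices over $R[G]$ with $A\preceq B$ over $S((t))$. There is a constant $C$ such that for all $m>6C$, with $I=[3C,m-3C)$ and $J=[C,m-C)$, we have $A[I]\preceq B[J]$ over $S$. Moreover, $A[I]$ is a submatrix of $A_L$, and $B[J]$ is a submatrix of $B_L$.*

*Proof.* Write $A=UBV$. Choose $C$ so that the degrees in $A,B$ lie in $[-C,C]$ and those in $U,V$ are at least $-C$. In the sum
$$A_{\alpha\beta}=\sum U_{\alpha\gamma}B_{\gamma\delta}V_{\delta\beta}$$
every nonzero term has $\alpha-2C\le\gamma,\delta\le\beta+2C$. If $\alpha,\beta\in I$, this forces $\gamma,\delta\in J$, which proves the first assertion. The second follows from (2-1). ∎

**2.4. Series rings.** Refining the rational lower central series, choose normal subgroups
$$G=G_0\supset G_1\supset\cdots,\qquad \bigcap G_j=1,$$
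with $G_j/G_{j+1}\cong\mathbf Z$ central in $G/G_{j+1}$. The chain is finite if $G$ is nilpotent. Choose generators $t_j$ of these quotients, and order $G$ lexicographically. This order is bi-invariant, and each $G_j$ is convex.

For $j\le c$, let $\Omega^c_j(R)$ consist of the series $\sum_{g\in G_j}a_gg$, with $a_g\in R$, whose support is well ordered and meets each coset of $G_c$ in a finite set. This is a subring of the Malcev–Neumann ring, and
$$\Omega^c_c=R[G_c],\qquad \Omega^c_j=\Omega^c_{j+1}((t_j)).$$
Let $\Omega(R)$ be the increasing union of the rings $\Omega^c_0(R)$.

*If $R$ is a field, then $\Omega(R)$ is a division ring.* Indeed, let $0\ne x\in\Omega_0^c$, and let $g$ be the least element of its support. The coset $gG_c$ meets the support in a finite set. After increasing $c$, it meets the support only in $g$. Then $x=a_gg(1-y)$, where $y$ is supported in positive cosets of $G_c$. By Neumann's lemma [N] in $G/G_c$, the powers of $y$ together occupy a well ordered set of cosets, and each coset is met by finitely many powers. So $\sum y^k\in\Omega^c_0$, and $x$ is invertible.

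*Every nonzero element of $\Omega(\mathbf Z/p^e)$ is a power of $p$ times a unit.* Indeed, reduction onto $\Omega(\mathbf F_p)$ has nilpotent kernel, so every series not divisible by $p$ is a unit.

**2.5. Lemma (Iterated cutting).** *Let $A,B$ be matrices over $R[G]$ with $A\preceq B$ over $\Omega(R)$, and let $\varepsilon>0$. For deep $H$, one can delete at most $\varepsilon d$ rows and at most $\varepsilon d$ columns of $A_H$ so that the remaining matrix is $\preceq B_H$ over $R[H]$.*

*Proof.* The conclusion passes from $H$ to its subgroups of finite index, so it suffices to find one open $H$. Fix $c$ such that the relation holds over $\Omega_0^c$.

We prove the corresponding statement for $G_j$ and $\Omega^c_j$ by descending induction on $j$. We require $H$ to contain $G_c$ and to have $\ell$-power index in $G_j$. Such a subgroup is open in $G_j$, since $G_j/G_c$ is nilpotent. For $j=c$ take $H=G_c$.

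For $j<c$, apply Lemma 2.3 with $t=t_j$ and $S=\Omega^c_{j+1}$. Let $\kappa$ bound the numbers of rows and columns of $A$, and choose $m>6C$ to be a power of $\ell$ with $6C\kappa+1\le\varepsilon m$. We obtain $A[I]\preceq B[J]$ over $\Omega^c_{j+1}$.

By induction, with $\varepsilon=1$, there is a subgroup $H_1\subset G_{j+1}$ of index $d_1$ such that $A[I]_{H_1}$, with at most $d_1$ rows and columns deleted, is $\preceq B[J]_{H_1}$. We may replace $H_1$ by the subgroup generated by $G_c$ and all $\ell^e$-th powers of elements of $G_{j+1}$, with $e$ large. Then $H_1$ is normal in $G$ and still has $\ell$-power index in $G_{j+1}$.

Put $H=H_1\langle t^m\rangle$. Its index in $G_j$ is $md_1$. Coset representatives for $H_1$ in $G_{j+1}$ are also representatives for $H$ in $L=G_{j+1}\langle t^m\rangle$. Therefore $A[I]_{H_1}$ and $B[J]_{H_1}$ are submatrices of $A_H$ and $B_H$. In total we have deleted at most $(6C\kappa+1)d_1\le\varepsilon md_1$ rows of $A_H$, and similarly for columns. ∎

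For an integer matrix, let $\sigma_1\mid\sigma_2\mid\cdots$ denote its nonzero invariant factors.

**2.6. Proposition.** *Let $A$ be a matrix over $\mathbf Z[G]$, of rank $r$ over $\Omega(\mathbf Q)$. There are positive integers $\delta_1\mid\cdots\mid\delta_r$ such that for every $0<\varepsilon<1$ and deep $H$:*

(a) *the rank of $\bar A_H$ differs from $rd$ by at most $\varepsilon d$;*

(b) *$\sigma_j(\bar A_H)=\delta_i$ whenever $(i-1+\varepsilon)d<j\le(i-\varepsilon)d$, for $i=1,\dots,r$.*

*Let $u=u(A)$ be the number of $\delta_i$ equal to $1$. Then for each prime field $K$ and deep $H$,*
$$I_s\preceq A_H\ \text{ over }K[H]\quad\text{for some }s\ge(u-\varepsilon)d.\tag{2-2}$$

*Proof.* Let $R$ be $\mathbf Q$ or $\mathbf Z/p^e$. By 2.4, Gaussian elimination over $\Omega(R)$ makes $A$ equivalent to a diagonal matrix $\Delta$. Its nonzero entries are $1$ in the first case and powers of $p$ in the second. Apply Lemma 2.5 to both $\Delta\preceq A$ and $A\preceq\Delta$. For deep $H$, each of $A_H$ and $\Delta^{\oplus d}$ becomes $\preceq$ the other after deleting an arbitrarily small multiple of $d$ rows and columns.

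For $R=\mathbf Q$ this proves (a). It also gives $I_s\preceq A_H$ over $\mathbf Q[H]$ with $s\ge(r-\varepsilon)d$. Clear denominators for one open subgroup and pass to its subgroups. We obtain an integer $a\geq1$, depending on $\varepsilon$, such that for deep $H$
$$aI_s\preceq A_H\ \text{ over }\mathbf Z[H],\qquad s\ge(r-\varepsilon)d.$$
An invariant factor of a matrix divides the corresponding invariant factor of any product containing it. Hence
$$\sigma_j(\bar A_H)\mid a\qquad\text{for }j\le(r-\varepsilon)d.\tag{2-3}$$

Now let $R=\mathbf Z/p^e$, and let $\lambda_e$ be the length of the row space of a matrix over $R$. This length is monotone under $\preceq$. Deleting a row or column changes it by at most $e$. Therefore $\lambda_e(\bar A_H)/d$ converges, over deep $H$, to the integer $\lambda_e(\Delta)$.

With $\lambda_0=0$, the difference $\lambda_{e+1}-\lambda_e$ is the number $N_{p,e}$ of invariant factors of $p$-adic valuation at most $e$. Thus $N_{p,e}/d$ converges to an integer $w_{p,e}\le r$, nondecreasing in $e$. Note that $w_{p,0}$ is the rank of $A$ over $\Omega(\mathbf F_p)$.

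By (2-3), $w_{p,v_p(a)}\ge r-\varepsilon$, so this integer equals $r$. We can therefore define divisors $\delta_i$ of $a$ by
$$v_p(\delta_i)=\min\{e: w_{p,e}\ge i\}.$$
They do not depend on $\varepsilon$.

Take $H$ so deep that $|N_{p,e}-w_{p,e}d|<\varepsilon d$ for the finitely many pairs with $p\mid a$ and $e\le v_p(a)$. For these pairs, and for $j$ as in (b),
$$v_p(\sigma_j)\le e\iff j\le N_{p,e}\iff i\le w_{p,e}\iff v_p(\delta_i)\le e.$$
Both $\sigma_j$ and $\delta_i$ divide $a$, so they are equal. This proves (b).

Finally, $u=\min_p w_{p,0}\le r$. Thus $I_u\preceq A$ over $\Omega(K)$ for every prime field $K$, and Lemma 2.5 gives (2-2). ∎

**2.7. End of the proof.** Apply Proposition 2.6 to each boundary matrix $\partial_i$, and denote its rank by $r_i$. Put
$$\mathcal H_i=\mathbf Z^{\,n_i-r_i-r_{i+1}}\oplus\bigoplus_j\mathbf Z/\delta_j(\partial_{i+1}).\tag{2-4}$$
The rank of $H_i(X_H;\mathbf Z)$ is $n_id$ minus the ranks of the two adjacent boundary matrices. Its torsion coefficients are the invariant factors of $\overline{(\partial_{i+1})}_H$. So (a) and (b), used with a sufficiently small multiple of $\varepsilon$, give (1-1).

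Choose a chain of finite index normal subgroups with trivial intersection which eventually lies in every open subgroup. Along it $b_i(X_H;\mathbf Q)/d$ tends to $\operatorname{rank}\mathcal H_i$. By [L1] it also tends to $b_i^{(2)}(\tilde X)$. This proves Theorem 1. ∎

## §3. Proof of Theorem 3

To cancel handles we need row and column operations over the integral group ring, whereas (2-2) only provides factorizations over each field separately. Two more cuts close this gap. Each uses both the lowest and the highest degree terms of a matrix.

By *elementary operations* we mean adding a multiple of one row or column to another, permuting rows or columns, and multiplying a row or column by $\pm g$.

**3.1. Proposition.** *Suppose that every finite index subgroup of $G$ maps onto $\mathbf Z$. Let a matrix $A$ over $\mathbf Z[G]$ and a number $u$ satisfy (2-2) for all prime fields and all $\varepsilon>0$. Then for every $\varepsilon>0$ and deep $H$, elementary operations over $\mathbf Z[H]$ transform $A_H$ into $I_s\oplus A'$ with $s\ge(u-\varepsilon)d$.*

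We first record a consequence of (2-1), in the notation of 2.2.

**3.2. Triangular submatrices.** Let $B$ be an $s\times s$ matrix with degrees in $[-C,C]$. Suppose that its part of lowest degree, or its part of highest degree, is $\lambda t^eI_s$ with $\lambda\in R$. Let $m>2C$ and $J=[C,m-C)$.

*The submatrix of $B_L$ with block rows $J$ and block columns $J+e$ is triangular, with $\lambda$ on the diagonal. So is the submatrix with block rows $J-e$ and block columns $J$.*

Indeed, $|e|\le C$, so (2-1) applies to all the blocks concerned. Those with $\beta-\alpha=e$ equal $\lambda I_s$, and those on one side of this diagonal vanish.

**3.3. Proof of Proposition 3.1.** The conclusion passes to subgroups of finite index, so it suffices to find one open subgroup.

*Step 1. Reduction to finitely many primes.* Apply (2-2) for $\mathbf Q$ and clear denominators, obtaining an integer $a\geq1$. Pass to a deeper open subgroup on which (2-2) also holds for the primes dividing $a$. A square matrix congruent to the identity modulo $p$ is invertible modulo $p^e$. By the Chinese remainder theorem we get an open $H$, an integer $s\ge(u-\varepsilon)d$, and matrices over $\mathbf Z[H]$ with
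$$U_1A_HV_1=aI_s,\qquad U_2A_HV_2\equiv I_s\pmod a.$$

*Step 2. A factorization over the integers.* If $a=1$ this step is unnecessary. Otherwise choose $\varphi:H\to\mathbf Z$ and $t$ as in 2.2. Take $k$ larger than the absolute values of all degrees in the four matrices $U_iA_HV_j$, and put
$$B=(U_1+t^kU_2)\,A_H\,(V_1+V_2t^k).$$
The lowest degree part of $B$ is $aI_s$. The highest degree part of $B$ modulo $a$ is $t^{2k}I_s$.

Choose $C$ and $J$ as in 3.2, and let $B'$ consist of the block columns $J$ of $B_L$. By 3.2, the rows $J$ of $B'$ form a triangular matrix with diagonal $a$. Modulo $a$, the rows $J-2k$ form a unitriangular matrix.

The first fact shows that $\operatorname{coker}B'$ is killed by a power of $a$. The second shows that multiplication by $a$ is surjective on it. Hence this cokernel is zero, and $WB'$ is the identity for some matrix $W$. Thus
$$I_{s(m-2C)}\preceq A_L\quad\text{over }\mathbf Z[L].$$
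Take $m$ to be a large power of $\ell$ and rename $L$ as $H$. We may now assume
$$UA_HV=I_s\ \text{ over }\mathbf Z[H],\qquad s\ge(u-2\varepsilon)d.$$

*Step 3. Making the factorization elementary.* Choose $\varphi$ and $t$ for the new group $H$. Applying the augmentation shows that $s$ does not exceed either dimension of $A_H$. Let $P=(I_s\ 0)$ have the size of $U$, and let $Q=(I_s\ 0)^T$ have the size of $V$. For large $k$ put
$$U'=U+t^kP,\qquad V'=V+Qt^k.$$
The lowest degree part of $U'A_HV'$ is $I_s$. The left $s\times s$ block of $U'$ and the top $s\times s$ block of $V'$ both have highest degree part $t^kI_s$.

Let $C$ bound the absolute values of all degrees in $U'$, $V'$ and $U'A_HV'$, and put $J=[C,m-C)$. Let $U''$ consist of the block rows $J$ of $U'_L$, and let $V''$ consist of the block columns $J$ of $V'_L$.

By 3.2, $U''$ contains a unitriangular square submatrix $T$ using all its rows. After permuting columns, it can therefore be completed to a matrix $\begin{pmatrix}T&*\\0&I\end{pmatrix}$, which is a product of elementary matrices. In the same way $V''$ can be completed by further columns.

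Multiplying $A_L$ by these two completed matrices gives a matrix with upper left block $U''A_LV''$. This block has size $s(m-2C)$ and is unitriangular, again by 3.2. Further elementary operations turn it into the identity and clear its rows and columns.

For $m$ a large power of $\ell$ we have $s(m-2C)\ge(u-3\varepsilon)[G:L]$. Since $\varepsilon$ was arbitrary, the Proposition follows. ∎

**3.4. The lower bound.** Fix a handle decomposition of $M$ with $n_i$ handles of index $i$, and put $u_i=u(\partial_i)$. By (2-4), $q_i=r_{i+1}-u_{i+1}$. Hence
$$\mu_i=n_i-u_i-u_{i+1}.\tag{3-1}$$

Let $\bar u_i(H)$ be the number of invariant factors of $\overline{(\partial_i)}_H$ equal to $1$. Proposition 2.6 gives $\bar u_i(H)/d\to u_i$.

Pitcher's inequalities [P] say that a free complex has rank in degree $i$ at least the $i$-th Betti number plus the numbers of torsion coefficients in degrees $i$ and $i-1$. For any finite free complex with the homology of $M_H$, this lower bound is
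$$n_id-\bar u_i(H)-\bar u_{i+1}(H).\tag{3-2}$$
It applies to Morse functions on $M_H$ and, after shifting degrees by $N$, to stable handle decompositions.

Given either of these on a finite covering $M'$, lift it to deep coverings dominating $M'$. Divide (3-2) by the degree and pass to the limit. This proves (a).

**3.5. Cancelling handles.** We use the following standard part of the proof of the $s$-cobordism theorem, cf. [Ke]. Consider an ordered handle decomposition of a manifold $W$. Suppose that $3\le j\le\dim W-4$, and that the level between the $j$-handles and the $(j+1)$-handles has fundamental group $\pi_1(W)$ under inclusion. Then elementary operations on their incidence matrix over $\mathbf Z[\pi_1(W)]$ can be realized by handle slides. A direct summand $I_s$ of this matrix can be removed by cancelling $s$ pairs of handles.

Apply Proposition 3.1 to $\partial_i$. For an open subgroup $H$, its matrix becomes $I_s\oplus A'$ with $s\ge(u_i-\varepsilon)d$. Since $\partial^2=0$, the block $I_s$ splits off as a direct summand of the chain complex.

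Removing this summand changes the other differentials only by changes of basis and by deleting zero rows or columns. These changes do not affect the limiting proportion of invariant factors equal to $1$. So each other differential, regarded over $\mathbf Z[H]$, has $u$-number $d\,u_j$.

We may therefore treat the differentials one after another, each time passing to a further open subgroup. Earlier cancellations lift to the new covering. If both $\partial_i$ and $\partial_{i+1}$ have been treated, the number of remaining generators in degree $i$ is at most
$$(n_i-u_i-u_{i+1}+2\varepsilon)d=(\mu_i+2\varepsilon)d.$$
The same estimate holds on all further finite coverings.

For (b), multiply every handle of $M$ by $D^3\times D^3$. All resulting handles have index and coindex at least $3$, and all levels have fundamental group $\pi_1(M)$. Thus every differential can be treated geometrically.

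For (c), work in $M$ itself. The required conditions hold for $\partial_i$ when $4\le i\le n-3$. This gives the estimate in the indices $4\le i\le n-4$, and completes the proof of Theorem 3. ∎

## §4. Proof of Theorem 5

In this section "open" means "of finite index". Let $G\ne1$ be a finitely generated RFRS group. Its finite index subgroups are RFRS and map onto $\mathbf Z$. For a matrix $A$ over $K[G]$, let $r_K(A)$ be its rank over $\mathcal D_K$.

We need two known results.

(i) For every subgroup $H$ of finite index $d$,
$$\operatorname{rank}_K\bar A_H\le d\,r_K(A).\tag{4-1}$$
This follows from the universality of the Hughes-free division ring [J, Corollary 1.3] and the multiplicativity of its rank, cf. [FHL], [AOS2].

(ii) If a square matrix $B$ over $K[G]$ is invertible over $\mathcal D_K$, there are a finite index subgroup $H$ and an epimorphism $\varphi:H\to\mathbf Z$ such that $B_H$ is invertible over the Novikov ring $K[\ker\varphi]((t))$. This is the theorem of Kielak [K, Theorem 5.2] for $\mathbf Q$, and its extension to other fields in [J], [Fi], applied to the two-term complex defined by $B$.

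Choose a square submatrix $B$ of $A$ of size $r=r_K(A)$ which is invertible over $\mathcal D_K$. By (ii), $I_{rd}\preceq B_H$ over the Novikov ring. Lemma 2.3, with $S=K[\ker\varphi]$, gives
$$I_{rd(m-6C)}\preceq A_L\quad\text{over }K[L],\qquad [G:L]=dm.\tag{4-2}$$
For large $m$ the size of this identity matrix is at least $(r-\varepsilon)[G:L]$. The same proportion is retained on all finite index subgroups of $L$.

Together with (4-1), this shows that $\operatorname{rank}_K\bar A_H/d\to r_K(A)$ over deep $H$. Applying this to the boundary matrices proves the assertion about Betti numbers.

For a matrix over $\mathbf Z[G]$, put $u(A)=\min_Kr_K(A)$. Then (4-2) gives the hypothesis (2-2) of Proposition 3.1. The limit formula just proved shows that $u(A_H)=d\,u(A)$, and that $u$ is unchanged by changes of basis and by deleting zero rows or columns. So the argument of 3.5 applies.

Finally, (4-1) gives $\bar u_i(H)\le d\,u_i$. Hence (3-2) is at least $\mu_id$, which is the required lower bound. Corollary 4 follows as before. ∎
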